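\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{maintheorem}{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\dd}{\textup{d}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\ii}{\mathfrak{i}}
\newcommand{\Top}{\textup{Top}}
\newcommand{\Ind}{\textup{Ind}}
\newcommand{\Tan}{\textup{Tan}}
\newcommand{\CS}{\textup{CS}}
\newcommand{\val}{\textup{val}_w}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

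\title{\bf On the multiplicities of Saito bases in a topological class of plane curves.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For an arbitrary equisingularity class of reduced plane curves, we determine all the Saito pairs of multiplicities that occur. More precisely, we determine all the logarithmic tangent bundles that occur on the first blowing-up. The answer depends only on the multiplicity and on two further integers, one of which is the minimal Saito number. We compute both from the dual graph in a linear number of operations, which replaces an exponential algorithm of Genzmer and Hernandes.
\end{abstract}

{\small\noindent\textbf{\textit{Keywords --}} Saito module, Saito number, planar foliations, logarithmic bundles.

\noindent\textbf{\textit{MSC --}} 14H20; 32S65, 14B05.}

\section*{Introduction}

Let $C=\{f=0\}$ be a reduced germ of curve in $(\CC^2,0)$. K. Saito \cite{Saito} proved that the module
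\[\Omega[C]=\{\omega\in\Omega^1:\ f\text{ divides }\omega\wedge\dd f\}\]
is free of rank $2$. Two of its elements form a basis exactly when their wedge product is a unit times $f\,\dd x\wedge\dd y$; this is \emph{Saito's criterion}. We call a form \emph{primitive for $C$} if it belongs to a basis. The least multiplicity $\fs(C)$ of a primitive form is the \emph{Saito number}. With the greatest one, $\tilde\fs(C)$, it forms the \emph{Saito pair} of $C$. Up to normalization, this is the analytic invariant attached to the first exceptional divisor by F. Cano, N. Corral and D. Senovilla-Sanz \cite{CCS}.

Methods for computing a basis of a given curve are found in \cite{CCS,CFH}. We ask instead what can happen when the curve runs over its equisingularity class $\Top(C)$. The generic curve of the class was described by Y. Genzmer \cite{G1,G2}. At the other extreme, J. Cano, P. Fortuny Ayuso and J. Rib\'on \cite{CFR} found the minimal Saito number of a class of branches, and lower bounds for reducible curves are given in \cite{FR}. Genzmer and M. E. Hernandes \cite{GH} computed this minimum for every class, by an algorithm of complexity $O(2^\ell)$, where $\ell$ is the length of the desingularization. They also found all the Saito numbers in the class of $y^{N\nu_0}=x^{N\nu_1}$, and conjectured that the Saito numbers of any class form an interval.

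In this introduction $C$ is singular, of multiplicity $\nu$. Put
\[\sigma=\min\{\nu(\omega):\ \omega\in\Omega[C'],\ C'\in\Top(C)\}.\]
Let $\sigma^\circ$ (resp.\ $\sigma^\bullet$) be the same minimum, taken over the forms for which the divisor of the first blowing-up is invariant (resp.\ not invariant). Thus $\sigma=\min\{\sigma^\circ,\sigma^\bullet\}$. The first section is devoted to the following result.

\begin{maintheorem}\label{T1}
The integers $\sigma$, $\sigma^\circ$, $\sigma^\bullet$, and the dual graphs of foliations reaching them, are obtained from the dual graph of $C$ in $O(\ell)$ arithmetic operations, by the recursion \eqref{rec}. Moreover, among all the forms in all the modules $\Omega[C']$, $C'\in\Top(C)$, there is one whose vanishing order is minimal along every exceptional component simultaneously.
\end{maintheorem}

The second section studies the tangency of Saito forms with a smooth curve. In the third one we use it to prove our main result. Let $M$ be the blowing-up of $(\CC^2,0)$, seen as a germ along the exceptional curve $E$. The \emph{logarithmic bundle} $\TT_C$ is the rank $2$ bundle of vector fields on $M$ tangent to $E$ and to the strict transform of $C$. It determines $\Omega[C]$ together with its filtration by the multiplicity.

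\begin{maintheorem}\label{T2}
A rank $2$ vector bundle $V$ on $M$ is isomorphic to $\TT_{C'}$ for some $C'\in\Top(C)$ if and only if $V|_E\simeq\OO_E(1-a)\oplus\OO_E(1-b)$ with
\[a+b=\nu\qquad\text{and}\qquad\sigma\le a\le\min\{\nu/2,\ \nu-\sigma^\circ\}.\]
\end{maintheorem}

So the topology restricts the splitting type on $E$ and nothing else. From this we deduce the complete list of Saito pairs.

\begin{maintheorem}\label{T3}
A pair of integers $p\le q$ is the Saito pair of a curve of $\Top(C)$ if and only if one of the following holds:
\begin{enumerate}
\item[(i)] $p+q=\nu$, $\ p\ge\sigma$ and $q\ge\sigma^\circ$;
\item[(ii)] $p+q<\nu$ and $p>\sigma$.
\end{enumerate}
\end{maintheorem}

The conjecture of \cite{GH} follows by looking at the first coordinate only. The Saito numbers of $\Top(C)$ are all the integers from $\sigma$ to $\lfloor\nu/2\rfloor$ if $\sigma^\circ\le\nu/2$, and from $\sigma$ to $\lceil\nu/2\rceil-1$ otherwise. We also obtain all the Hilbert functions of the Saito modules of the class (Remark \ref{hilb}).

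\section{Minimal multiplicities in $\Top(C)$.}

In this section $C$ is any reduced curve. We fix a non-empty sequence of blowing-ups $\pi$, not necessarily minimal, after which the total transform of $C$ has normal crossings. Throughout the paper we identify $A\dd x+B\dd z$ with the vector field $B\partial_x-A\partial_z$. Forms are allowed to have non-isolated zeros.

\subsection{Heights of $1$-forms.}

Let $\A$ be the dual tree of $\pi$, rooted at the first component $E_1$, and let $n_s$ be the number of branches of $C$ attached to $s\in\A$. Let $\rho=\sum\rho(s)s$ be the total transform of the first exceptional curve, so that $-\rho\cdot s$ is $1$ for $s=E_1$ and $0$ otherwise. A \emph{center} is an infinitely near point $p$ blown up by $\pi$. We write $E_p$ for the component that it creates, and $\A_p$ for the set of components contracted to $p$.

A \emph{height} is a vector $h\in\mathbb Z^\A$. The vertex $s$ is \emph{white} ($\epsilon_s=1$) if $h_s$ is odd, and \emph{black} ($\epsilon_s=0$) otherwise. We denote by $\val(s)$ the number of its white neighbours. A \emph{white block} is a connected component of the white subgraph, identified with the corresponding reduced curve. We put
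\[Z=\sum Z_s\,s=\sum\lceil h_s/2\rceil s,\qquad N=-\sum\lfloor h_s/2\rfloor s,\qquad e_s=-Z\cdot s .\]
The intersection form is unimodular, so a height amounts to an arbitrary choice of colours and of integers $e_s$. These are the coloured numbered graphs of \cite{GH}. The advantage of heights is that they can be compared componentwise.

\begin{definition}
A height is \emph{admissible} for $C$ if
\begin{enumerate}
\item[(a)] $e_s\ge n_s$ for every white $s$;
\item[(b)] $e_s\ge2-\val(s)$ for every black $s$;
\item[(c)] every white block contains a vertex with $e_s>0$.
\end{enumerate}
\end{definition}

Let $\omega\ne0$ be a $1$-form. Write $\pi^*\omega=A\dd x+B\dd z$ at a generic point of $s=\{x=0\}$. The \emph{height of $\omega$} is given by
\[h_s=\min\{2\ord_sA+1,\ 2\ord_sB\}.\]
Thus $\lfloor h_s/2\rfloor$ is the vanishing order of $\pi^*\omega$ along $s$, and $s$ is white exactly when it is invariant. The height of a generic linear combination of two forms is the minimum of their heights. The \emph{strict transform} $\omega_p$ at an infinitely near point $p$ is the pull-back of $\omega$ divided by its exceptional factors.

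For a germ $\eta=A\dd x+B\dd z$ and $L=\{x=0\}$, put $\Tan(\eta,L)=\ord B(0,z)$. If $B(0,z)\equiv0$, put $\Ind(\eta,L)=\ord A(0,z)$, and let $\CS(\eta,L)$ be the Camacho--Sad index, that is, the residue of $-\frac{B}{xA}(0,z)\dd z$.

The strict transform of $\omega$ is a section of $\Omega^1(N)$. On $s$ it induces a non-zero section of the conormal bundle (if $s$ is white) or of the cotangent bundle (if $s$ is black), twisted by $N$. Summing over the points of $s$, we get
\begin{equation}\label{index}
\begin{aligned}
\textstyle\sum\Ind&=N\cdot s-s\cdot s=e_s+\val(s)&&\text{if $s$ is white},\\
\textstyle\sum\Tan&=N\cdot s-2=e_s+\val(s)-2&&\text{if $s$ is black}.
\end{aligned}
\end{equation}
These formulas also hold on every intermediate surface. If $w_p$ white components pass through the center $p$, a direct computation gives
\begin{equation}\label{mult}
h_{E_p}-\sum_{s\ni p}h_s=2\nu(\omega_p)+2-\epsilon_{E_p}-w_p .
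\end{equation}
In particular we recover Hertling's formula \cite{Her}:
\begin{equation}\label{hert}
\nu(\omega)+1=Z_{E_1}=\sum\rho(s)e_s .
\end{equation}

The argument for the next lemma is classical; compare \cite{CFR,GH}.

\begin{lemma}\label{nec}
The height of a non-zero $\omega\in\Omega[C]$ is admissible. More precisely, every white block $K$ contains either a node of $K$ at which one of the two numbers $\Ind$ is at least $2$, or a smooth point of $K$ at which $\CS\ne0$.
\end{lemma}

\begin{proof}
We have $\Ind\ge1$ wherever a white component meets another one or a branch of $C$. So (a) and (b) follow from \eqref{index}, and (c) follows from the second assertion.

Suppose that this assertion fails for $K$. At each node of $K$, the two Camacho--Sad indices are then non-zero and inverse to each other. Since $K$ is a tree, there are $\alpha_s\in\CC^*$ such that the index of $s$ at $s\cap s'$ is $-\alpha_{s'}/\alpha_s$. By \cite{CS}, the indices along $s$ add up to $s\cdot s$. Hence $(\sum_K\alpha_{s'}s')\cdot s=0$ for every $s\in K$, which contradicts negative definiteness.
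\end{proof}

\subsection{Foliations with a prescribed height.}

The converse of Lemma \ref{nec} is proved in \cite{GH} by the method of Lins Neto \cite{LN}. We give a variant of the construction, because we shall have to deform it.

\begin{lemma}\label{glue}
Let $m\in\mathbb Z$, and let $(\eta_j,L_j)$ be finitely many pairs formed by a germ of $1$-form and a smooth curve, with $\Tan(\eta_j,L_j)<\infty$. There is a foliated germ of surface along a smooth rational curve $D$ with $D\cdot D=m$, which is isomorphic to $(\eta_j,L_j)$ at one point of $D$ for each $j$, and whose foliation is transverse to $D$ elsewhere.
\end{lemma}

\begin{proof}
Adding a transverse pair, we may assume that there is at least one pair. Write $L_j=\{x=0\}$. Near a small circle of $L_j$ around the origin, the coordinate $z$ of $L_j$ extends to a first integral $\zeta$ of $\eta_j$. Remove disjoint discs from $\mathbb P^1$, and foliate the product of the complement with $(\CC,0)$ by the fibres. Glue in the given germs by means of the coordinates $(x,\zeta)$. Replacing $x$ by $x\zeta^k$ in one gluing gives any prescribed self-intersection.
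\end{proof}

\begin{proposition}\label{real}
Every admissible height is the height of a form $\omega\in\Omega[C']$ with at most an isolated zero, for some $C'\in\Top(C)$. After desingularization, the singular points of $\omega$ lie on white components and are linear, with non-zero eigenvalues.
\end{proposition}

\begin{proof}
Let $K$ be a white block and $U_K$ the germ along $K$ of the resolution surface. Choose $e_s$ disjoint discs transverse to each $s\in K$ at generic points. Their union $\Delta_K$ is not empty, by (c). Negative definiteness gives positive integers $k,\alpha_s$ such that $k\Delta_K+\sum\alpha_ss$ has degree $0$ on each $s\in K$. As $K$ contracts to a rational singularity, this is the divisor of a function $F$ on $U_K$ \cite{Artin}. We foliate $U_K$ by $\dd F/F$. The singular points are the nodes of $K\cup\Delta_K$, and they are of the required type.

For a black vertex $s$, Lemma \ref{glue} and (b) give a regular foliation along a curve of self-intersection $s\cdot s$, with $e_s+\val(s)-2$ simple tangencies.

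Now plumb these pieces along the remaining edges of $\A$, at generic points, by local isomorphisms of regular foliations which make the two curves transverse. The resulting divisor has the weighted graph $\A$, so it contracts to a smooth point. There the foliation is defined by a form $\omega$, whose height is $h$ by \eqref{index}. For each $s$, select $n_s$ of the discs if $s$ is white, and $n_s$ generic leaves if $s$ is black. Their images form a curve $C'\in\Top(C)$.
\end{proof}

We call $(C',\omega)$ a \emph{model} of $h$. Its existence shows that admissible heights are non-negative.

\subsection{The least height and the algorithm.}

The next argument is modelled on the construction of Artin's fundamental cycle \cite{Artin}.

\begin{lemma}\label{mono}
Let $h'\le h$ and $h'_s=h_s$. If $h$ satisfies (a) or (b) at $s$, so does $h'$. If $h$ is admissible and $s$ is white, the white block of $s$ for $h'$ satisfies (c). Consequently, the minimum of two admissible heights is admissible.
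\end{lemma}

\begin{proof}
With sums over the neighbours $s'$ of $s$, we have
\[e_s=-Z_s\,s\cdot s-\sum\lceil h_{s'}/2\rceil,\qquad e_s+\val(s)=-Z_s\,s\cdot s-\sum\lfloor h_{s'}/2\rfloor .\]
This proves the first claim. For the second one, take a path $s=s_0,\dots,s_k$ which is white for $h$, with $e_{s_k}>0$. Let $s_0,\dots,s_j$ be its longest initial part on which $h'=h$. If $j=k$, then $e'_{s_k}\ge e_{s_k}>0$. Otherwise $h'_{s_{j+1}}$ is less than the odd number $h_{s_{j+1}}$. Then $Z'_{s_{j+1}}<Z_{s_{j+1}}$, and so $e'_{s_j}>e_{s_j}\ge0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
By Lemma \ref{mono} there is a least admissible height. By Lemma \ref{nec}, a model of it has the simultaneous minimality property.

By \eqref{hert}, it remains to minimize $\sum\rho(s)e_s$ under (a), (b) and (c), for each colour of the root. We may assume equality in (b). Then a black vertex $s$ costs $2\rho(s)$, each edge from it to a white vertex costs $-\rho(s)$, and a white vertex $s$ costs $\rho(s)e_s$.

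Consider the subtree formed by $s$ and its descendants. Let $\mathsf b_s$ and $\mathsf w_s$ be its least costs when $s$ is black and white respectively. Define $\mathsf u_s$ like $\mathsf w_s$, but without imposing (c) on the block of $s$. Let $c$ run over the children of $s$, and put $\mathsf v_c=\min\{\mathsf b_c-\rho(c),\mathsf u_c\}$. Choosing the colour of each child, we find
\begin{equation}\label{rec}
\begin{aligned}
\mathsf b_s&=2\rho(s)+\sum_c\min\{\mathsf b_c,\ \mathsf w_c-\rho(s)\},\qquad
\mathsf u_s=n_s\rho(s)+\sum_c\mathsf v_c,\\
\mathsf w_s&=\begin{cases}\mathsf u_s&\text{if }n_s>0,\\
\mathsf u_s+\min\{\rho(s),\ \min_c(\mathsf w_c-\mathsf v_c)\}&\text{if }n_s=0.\end{cases}
\end{aligned}
\end{equation}
The last line says that (c) is met either at $s$ or in the subtree of a white child. Finally
\[\sigma^\bullet=\mathsf b_{E_1}-1,\qquad\sigma^\circ=\mathsf w_{E_1}-1 .\]
Each edge is used a bounded number of times. Tracing back the minima gives the colours and the numbers $e_s$.
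\end{proof}

\subsection{Local minimality.}

An admissible height $h$ is \emph{minimal at} a center $p$ if no other admissible $h'\le h$ agrees with $h$ outside $\A_p$. By Lemma \ref{mono}, the admissibility of such an $h'$ has to be checked only at the vertices of $\A_p$ and for the white blocks contained in $\A_p$. So minimality at $p$ depends only on the colours and on the numbers $e_s$, $s\in\A_p$.

Let $m_p(C)$ be the multiplicity at $p$ of the strict transform of $C$. Let $C_p$ be the germ at $p$ of the union of this strict transform and the white components. We put
\[\gamma_p=h_{E_p}-\sum_{s\ni p}h_s-m_p(C)-1 .\]
For the height of a form, \eqref{mult} gives
\begin{equation}\label{gamma}
\gamma_p=2\nu(\omega_p)+1-\epsilon_{E_p}-\nu(C_p).
\end{equation}

\begin{lemma}\label{locmin}
If the height of $\omega\in\Omega[C]$ is minimal at $p$, then $\omega_p$ is primitive for $C_p$, and $\gamma_p\le0$.
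\end{lemma}

\begin{proof}
Let $\eta\in\Omega[C_p]$. Replace $\omega_p$ by $\omega_p+c\eta$, with $c$ generic, keeping the exceptional factors. The components through $p$ keep their heights, and the heights on $\A_p$ do not increase. The proof of Lemma \ref{nec} applies on $\A_p$, so the new height is admissible, hence unchanged.

By \eqref{mult}, it follows that $\nu(\eta)\ge\nu(\omega_p)$. Thus $\omega_p\notin\mm\,\Omega[C_p]$, where $\mm$ is the maximal ideal, and $\omega_p$ is primitive. If $E_p$ is black, it also follows that the homogeneous part of degree $\nu(\omega_p)$ of every such $\eta$ is a multiple of the radial form. Saito's criterion now gives $\nu(C_p)\ge2\nu(\omega_p)+1-\epsilon_{E_p}$.
\end{proof}

\section{Range of the tangency order with a smooth curve.}

Let $S$ be a reduced germ and $L=\{x=0\}$ a smooth germ not contained in $S$. Put
\[\ft(S,L)=\min_{\omega\in\Omega[S]}\Tan(\omega,L),\qquad\ii(S,L)=\min_{\omega\in\Omega[S\cup L]}\Ind(\omega,L).\]
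The aim of this section is the following statement.

\begin{proposition}\label{interval}
When the pair $(S,L)$ runs over an equisingularity class, the values of $\ft(S,L)$ form an interval of integers.
\end{proposition}

\subsection{Two criteria.}

In this subsection $S$ may be empty.

\begin{lemma}\label{ti}
\begin{enumerate}
\item[(i)] $\ft(S,L)+\ii(S,L)=S\cdot L$.
\item[(ii)] If $\omega\in\Omega[S]$ and $x\omega$ is primitive for $S\cup L$, then $\Tan(\omega,L)=\ft(S,L)$. If $\omega\in\Omega[S\cup L]$ is primitive for $S$, then $\Ind(\omega,L)=\ii(S,L)$.
\item[(iii)] If $L'\not\subset S$ is smooth and transverse to $L$, then
\[\ft(S\cup L',L)-\ft(S,L)=\ft(S\cup L,L')-\ft(S,L')\in\{0,1\}.\]
\end{enumerate}
\end{lemma}

\begin{proof}
Since $\OO_L$ is a discrete valuation ring, $\Omega[S]$ has a basis $\omega_1,\omega_2$ such that $\Tan(\omega_1,L)=\ft(S,L)$ and $\omega_2\in\Omega[L]$. Then $x\omega_1,\omega_2$ is a basis of $\Omega[S\cup L]$, so $\Ind(\omega_2,L)=\ii(S,L)$. Restricting Saito's criterion to $L$ gives (i).

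For (ii), write $\omega=g_1\omega_1+g_2\omega_2$. In the first case $g_1$ must be a unit, and in the second case $g_2$ must be a unit.

For (iii), let $\omega_1',\omega_2'$ be the analogous basis for $L'=\{x'=0\}$, so that $x'\omega_1',\omega_2'$ is a basis of $\Omega[S\cup L']$. Both differences are $0$ if $\omega_2$ and $\omega_2'$ are independent modulo $\mm\,\Omega[S]$, and both are $1$ otherwise.
\end{proof}

We shall use two standard facts about the germ $(M,E)$. Every line bundle is of the form $\OO(kE)$, which has degree $-k$ on $E$. Moreover, by the theorem on formal functions,
\begin{equation}\label{van}
H^1(M,V)=0\quad\text{if all the summands of $V|_E$ have degree $\ge-1$.}
\end{equation}

\begin{lemma}\label{descent}
Let $\eta\in\Omega[S]$ be non-zero, and let $\epsilon\in\{0,1\}$ be the colour that it gives to $E$. If $\eta_p$ is primitive for $S_p$ at every $p\in E$ and $2\nu(\eta)\le\nu(S)+\epsilon$, then $\eta$ is primitive for $S$.
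\end{lemma}

\begin{proof}
Put $k=\nu(\eta)$ and $m=\nu(S)$. Let $\TT$ be the bundle of vector fields on $M$ tangent to the strict transform of $S$, and also to $E$ if $\epsilon=1$. Its determinant is $\OO((m-1-\epsilon)E)$. By hypothesis, the vector field of $\eta$ defines a subbundle, and so an exact sequence
\[0\to\OO((k-\epsilon)E)\to\TT\to\OO((m-1-k)E)\to0 .\]
It splits by \eqref{van}, because $2k-\epsilon-m+1\le1$. So, outside the origin, there is a vector field which forms with $\eta$ a frame of the fields tangent to $S$. It extends by Hartogs' theorem, and the pair satisfies Saito's criterion.
\end{proof}

\subsection{Small heights.}

Let $p_1,p_2,\dots$ be the successive infinitely near points of $L$, and $m_i=m_{p_i}(S)$. Fix $r\ge2$ with $m_r=0$, so that $n:=S\cdot L=\sum_{i\le r}m_i$. Blowing up $p_1,\dots,p_r$ gives a surface $M_r$ containing a \emph{chain} of curves $E_1,\dots,E_r$. We complete this to a desingularization $\pi$ of $S\cup L$ with no center on $E_r$. The subscript $i$ will refer to $p_i$ or $E_i$, and we set $h_0=\epsilon_0=0$.

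Let $\Gamma$ be $S$ or $S\cup L$. A height is \emph{small for $\Gamma$} if it is admissible for $\Gamma$ and
\[\gamma_i=h_i-h_{i-1}-m_i(\Gamma)-1\le0\qquad(1\le i\le r).\]
By Lemma \ref{locmin}, the least admissible height is small.

\begin{lemma}\label{small}
If $h$ is small for $\Gamma$, then $E_r$ is white, and there is a pair $(S',L')$ equisingular to $(S,L)$ such that
\[\ft(S',L')=Z_r-1\ \text{ if }\Gamma=S,\qquad\ii(S',L')=Z_r-r\ \text{ if }\Gamma=S\cup L .\]
\end{lemma}

\begin{proof}
Lowering $h$ off the chain, we may assume that it is minimal at every center other than $p_1,\dots,p_r$. Take a model, which we still call $(\Gamma,\omega)$. If $\Gamma=S$, take for $L$ the image of a generic disc transverse to $E_r$.

If $E_r$ were black, \eqref{gamma} would give $\nu(\omega_{p_r})=0$. But blowing up a regular point produces an invariant curve. So $E_r$ is white. At $p_{r+1}$ the foliation is regular if $\Gamma=S$, and linear non-degenerate if $\Gamma=S\cup L$. Blowing down, we get $\Tan(\omega,L)=Z_r-1$ and $\Ind(\omega,L)=Z_r-r$ respectively.

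Put $(\eta,\Gamma^\vee)=(x\omega,S\cup L)$ in the first case, and $(\eta,\Gamma^\vee)=(\omega,S)$ in the second one. By Lemma \ref{ti}(ii), it suffices to show that $\eta_{p_i}$ is primitive for $\Gamma^\vee_{p_i}$ when $i=1$. We argue by descending induction, the case $i=r+1$ being clear. In both cases, the inequality $\gamma_i\le0$ reads
\[2\nu(\eta_{p_i})\le\nu(\Gamma^\vee_{p_i})+\epsilon_i .\]
Blow up $p_i$, and let $p\ne p_{i+1}$ be a point of $E_i$. Then $\eta_p$ is primitive for $\Gamma^\vee_p=\Gamma_p$: this follows from Lemma \ref{locmin} if $p$ is a center, and from the local form of the model otherwise. Lemma \ref{descent} completes the induction.
\end{proof}

The next lemma can also be deduced from Genzmer's theorem on the generic colouring \cite[Theorem 1]{G2}. We include a direct proof.

\begin{lemma}\label{top}
There are heights $h$, small for $S$, and $h^*$, small for $S\cup L$, such that $Z_r+Z_r^*\ge n+r+1$.
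\end{lemma}

\begin{proof}
\emph{Step 1: the inequalities on the chain.} Fix $\Gamma$. We encode a colouring of the chain by $u_i=2\epsilon_i-1$, with $u_0=-1$ and $u_r=1$. Put $\lambda_i=(-1)^{m_i(\Gamma)}$, and define $h_1,\dots,h_r$ by
\[\gamma_i=-\tfrac12(1+\lambda_iu_{i-1}u_i)\in\{-1,0\}.\]
Then $h_i\equiv\epsilon_i$ modulo $2$, as required.

We work on $M_r$, with $i<r$. Let $S^i$ be the union of the strict transform of $S$ and the white curves $E_j$, $j\ne i$. Let $I_i$ and $T_i$ be the sums of $\ii(S^i,E_i)$ and of $\ft(S^i,E_i)$ over the points of $E_i$. By Lemma \ref{ti}(i), and since $E_i\cdot E_i=-2$,
\begin{align*}
I_i+T_i&=m_i-m_{i+1}+\epsilon_{i-1}+\epsilon_{i+1},\\
2N\cdot E_i&=\gamma_i-\gamma_{i+1}+I_i+T_i-2\epsilon_i .
\end{align*}
In view of \eqref{index}, we look for a colouring such that
\begin{equation}\label{want}
I_i\le N\cdot E_i-E_i\cdot E_i\ \text{ if }u_i=1,\qquad T_i\le N\cdot E_i-2\ \text{ if }u_i=-1 .
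\end{equation}
This is equivalent to $u_iQ_i\le-1$, where
\[Q_i=I_i-T_i-3-u_i(\gamma_i-\gamma_{i+1}).\]
The formula for $2N\cdot E_i$ shows that $Q_i$ is odd. So the condition is $u_i=-\textup{sign}\,Q_i$.

By Lemma \ref{ti}(iii), there are signs $\kappa_i=\pm1$ such that whitening $E_{i-1}$ adds $\kappa_i$ to $I_i-T_i$, and whitening $E_{i+1}$ adds $\kappa_{i+1}$ to it; we set $\kappa_1=1$. Hence
\[Q_i=c_i+\frac{\kappa_i+\lambda_i}2\,u_{i-1}+\frac{\kappa_{i+1}-\lambda_{i+1}}2\,u_{i+1},\]
where $c_i$ and $\kappa_i$ depend neither on the colouring nor on $\Gamma$. If $Q_i$ depends on $u_{i-1}$, then $Q_{i-1}$ does not depend on $u_i$. The system $u_i=-\textup{sign}\,Q_i$ is therefore triangular in a suitable order, and it has a solution.

\emph{Step 2: extension to $\A$.} At each singular point $q\in M_r$ of the reduced total transform of $S$, choose a generic form of $\Omega[S_q]$. Along each $E_i\ni q$ it realizes $\ii$ or $\ft$, according to the colour. Multiply it by the equations of these $E_i$ to the powers $\lfloor h_i/2\rfloor$. If $q$ is a center, define $h$ on $\A_q$ as the height of this product.

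By the proof of Lemma \ref{nec}, (a) and (b) hold off the chain, and (c) holds for the blocks which miss the chain. A blowing-up changes both sides of \eqref{want} by the same amount, so (a) and (b) hold at $E_i$ for $i<r$. They hold at $E_r$ because $2e_r=\gamma_r+m_r(\Gamma)+2-\epsilon_{r-1}\ge m_r(\Gamma)$, where $m_r(\Gamma)\in\{0,1\}$ is the number of branches attached to $E_r$.

Let $R$ be the cycle such that $-R\cdot s$ is $1$ on the chain and $0$ elsewhere. Then $h+2R$ is admissible. We lower $h$ off the chain until $h+2R$ is minimal at every center $p\ne p_1,\dots,p_r$. By Lemma \ref{mono}, $h$ still satisfies (a) and (b). Adding $2R$ does not change $\gamma_p$ at these centers, so Lemma \ref{locmin} shows that $\gamma_p\le0$ at every center.

\emph{Step 3: condition (c).} Suppose that $e_s=0$, and so $n_s=0$, on a white block $K$. Then $K$ meets the chain. Let $\mathcal E_p$ be the total transform of the curve created by $p$. The canonical cycle is $\mathcal K=\sum\mathcal E_p$, and
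\[\sum_p\gamma_p\mathcal E_p=2Z-\sum_s\epsilon_ss-\sum_pm_p(\Gamma)\mathcal E_p-\mathcal K .\]
Intersecting with $K$ and using adjunction, we get
\[\sum_p\gamma_p\,(\mathcal E_p\cdot K)=-K\cdot K-\mathcal K\cdot K=2 .\]
Now $\mathcal E_p\cdot K\ge0$, unless $E_p\subset K$ and no component of $K$ passes through $p$. In that case $\mathcal E_p\cdot K=-1$ and $K\subset\A_p$. So there is only one such $p$, and it is one of the $p_i$. The left-hand side is thus at most $-\gamma_i\le1$, a contradiction. Hence $h$ is small.

\emph{Step 4: comparison.} We use unstarred letters for $S$ and starred ones for $S\cup L$, so that $\lambda_i^*=-\lambda_i$. Put
\[\theta_i=\gamma_i+\gamma_i^*+1=\tfrac12\lambda_i(u^*_{i-1}u^*_i-u_{i-1}u_i).\]
Then $2(Z_r+Z_r^*)-2=h_r+h_r^*=2n+2r+\sum\theta_i$, and we must show that $\sum\theta_i\ge0$. The only non-zero terms are $\theta_i$ and $\theta_{j+1}$, for the maximal intervals $[i,j]\subset[1,r-1]$ on which $u^*=-u$. These terms are $\pm1$. For such an interval,
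\[-2\ge u_iQ_i+u_i^*Q_i^*=u_i(Q_i-Q_i^*)=\lambda_iu_{i-1}u_i\pm1 .\]
Therefore $\theta_i=-\lambda_iu_{i-1}u_i=1$, and $\theta_i+\theta_{j+1}\ge0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{interval}]
Let $\underline h$ and $\underline h^*$ be the least admissible heights for $S$ and for $S\cup L$. For any form $\omega$, restriction to the strict transform of $L$ gives $\Tan(\omega,L)\ge Z_r(\omega)-1$. If $\omega\in\Omega[L]$, it also gives $\Ind(\omega,L)\ge Z_r(\omega)-r$. By Lemmas \ref{nec} and \ref{ti}(i), all the values of $\ft$ lie in $[\underline Z_r-1,\ n+r-\underline Z^*_r]$.

Take $h,h^*$ as in Lemma \ref{top}. For $j\ge0$, the height $\underline h+2j\rho$ is admissible. Since $\rho(E_i)=1$, it satisfies $\gamma_i\le0$ for $i\ge2$. It follows from Lemma \ref{mono} that $\min\{h,\underline h+2j\rho\}$ is small. By Lemma \ref{small}, $\ft$ takes every value in $[\underline Z_r-1,Z_r-1]$. The same argument for $S\cup L$ gives every value in $[n+r-Z_r^*,\ n+r-\underline Z_r^*]$. As $n+r-Z_r^*\le Z_r-1$, no value is missing.
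\end{proof}

\section{Range of the logarithmic bundle on $\Top(C)$.}

From now on $C$ is singular, of multiplicity $\nu$. Put $\LL_k=\OO((k-1)E)$, which has degree $1-k$ on $E$. For $k\ge1$, lifting vector fields to $M$ gives
\begin{equation}\label{filtr}
\Hom(\LL_k,\TT_C)=F^k:=\{\omega\in\Omega[C]:\ \nu(\omega)\ge k\}.
\end{equation}
A bundle has \emph{type} $(a,b)$, with $a\le b$, if its restriction to $E$ is that of $\LL_a\oplus\LL_b$. Since $\det\TT_C=\OO((\nu-2)E)$, the type of $\TT_C$ satisfies $a+b=\nu$.

\subsection{Restrictions on the type.}

\begin{proposition}\label{restr}
If $\TT_C$ has type $(a,b)$, then $a\ge\sigma$ and $b\ge\sigma^\circ$.
\end{proposition}

\begin{proof}
By \eqref{van}, for $k\ge b$ every morphism $\LL_k|_E\to\TT_C|_E$ extends to $M$, and these morphisms generate $\TT_C|_E$. So a generic element of $F^b$ has multiplicity $b$ and makes $E$ white. Hence $b\ge\sigma^\circ$.

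Take a non-zero $\xi:\LL_a|_E\to\TT_C|_E$. Multiply it by a section of $\OO_E(d)$, $d=b-a$, with $d$ generic zeros, and extend the product to $M$. We obtain $\omega\in\Omega[C]$ of multiplicity $a+d$; let $h$ be its height. If $E$ is black, then $\Tan\ge1$ at each of the $d$ points. If $E$ is white, then $\Ind=1$ and $\CS=0$ at these points. Indeed, if $\xi=A\partial_z+Bx\partial_x$, the Camacho--Sad index is the residue of $(B/A)\dd z$.

The height $h-2d\rho$ has the same colours and numbers $e_s$ as $h$, except that $e_{E_1}$ is lowered by $d$. By \eqref{index} and the second assertion of Lemma \ref{nec}, it is still admissible. Its model has multiplicity $a$, so $a\ge\sigma$.
\end{proof}

\subsection{Deformations of a split bundle.}

Fix $a\le b$ with $a+b=\nu$, and put $H=H^1(M,\OO((b-a)E))$. Each $\phi\in H$ defines an extension
\[0\to\LL_b\to V_\phi\to\LL_a\to0 ,\]
and $V_{c\phi}\simeq V_\phi$ for $c\in\CC^*$. This description of bundles on $M$ is that of Gasparim \cite{Gas}.

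Every bundle $V$ of type $(a',\nu-a')$ with $a'\ge a$ is some $V_\phi$. Indeed, $V\otimes\LL_b^{-1}$ has a nowhere vanishing section on $E$, which extends by \eqref{van}. The bundle $V_\phi$ has type $(a,b)$ exactly when $\phi$ lies in the kernel $H_0\subset H$ of the restriction to $E$.

Let $P$ be a union of $d\ge b-a$ disjoint discs transverse to $E$. The connecting map on polar parts,
\[\delta:H^0\big(\OO((b-a)E+P)|_P\big)\to H,\]
is onto by \eqref{van}. For the same reason, it maps the polar parts that vanish on $E$ onto $H_0$.

\begin{lemma}\label{KS}
Let $\VV_v$, $P_v$ and $\xi_v:\LL_a\to\VV_v(P_v)$ be holomorphic families of rank $2$ bundles on $M$, of unions of discs as above, and of morphisms, with $v\in(\CC^k,0)$. Suppose that $\xi_0$ has no pole and identifies $\LL_a$ with a subbundle of $\VV_0$, with quotient $\LL_b$. Then $\VV_v\simeq V_{\phi(v)}$ for a holomorphic map $\phi$ with $\phi(0)=0$, and
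\[\partial_{v_j}\phi(0)=\pm\,\delta\big(\text{polar part of }\partial_{v_j}\xi_v|_{v=0}\text{ modulo }\xi_0\big).\]
If $\xi_v|_E$ has no pole, then $\phi(v)\in H_0$.
\end{lemma}

\begin{proof}
By \eqref{van}, $\VV_0=\xi_0(\LL_a)\oplus\LL_b$ and $H^1(\VV_0\otimes\LL_b^{-1})=0$. By base change, the subbundle $\LL_b$ extends to the family. The quotient is $\LL_a$, and this defines $\phi$.

On the two standard charts of $M$, choose splittings $\tau_1,\tau_2$, holomorphic in $v$ and equal to $\xi_0$ at $v=0$. Then $\phi$ is the class of $\tau_1-\tau_2$. Write $\xi_v=g\tau_i+w_i$. Here $g$ is a meromorphic function equal to $1$ at $v=0$, and $w_i$ is a meromorphic section of $\LL_b\otimes\LL_a^{-1}$ which vanishes at $v=0$. Differentiating $g(\tau_1-\tau_2)=w_2-w_1$ at $v=0$ gives the formula. If $\xi_v|_E$ has no pole, then $g|_E$ is a non-zero constant, and $\xi_v/g$ splits the extension on $E$.
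\end{proof}

Suppose that $\phi$ is a submersion onto $H$, or onto $H_0$. Its image then contains a neighbourhood of $0$ in that space. Since $V_{c\phi}\simeq V_\phi$, \emph{every} extension with class in that space occurs in the family. We now build two such families of logarithmic bundles. In both of them we contract $(-1)$-curves in a holomorphic family of surfaces, which can be done simultaneously \cite{FN}.

\subsection{The non-dicritical family.}

\begin{proposition}\label{white}
Every bundle of type $(a',\nu-a')$ with $\sigma^\circ\le a'\le\nu/2$ is the logarithmic bundle of a curve of $\Top(C)$.
\end{proposition}

\begin{proof}
Put $a=\sigma^\circ$ and $b=\nu-a$. Let $h$ be the least admissible height with a white root. It is minimal at every center other than the origin, and its model has multiplicity $a$. Let $K$ be the white block of the root, and let $U=U_K$, $\Delta=\Delta_K$ and $F$ be as in Proposition \ref{real}.

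\emph{The family of curves.} Let $\mathcal G$ be the sheaf of $1$-forms on $U$ with logarithmic poles along $K\cup\Delta$. Its section $\dd F/F$ vanishes nowhere, so we have an exact sequence
\[0\to\OO_U\to\mathcal G\to\Omega^2_U(K+\Delta)\to0 .\]
We have $H^1(\OO_U)=0$ by rationality. We also have $H^1(\Omega^2_U)=0$ by \cite{GR}, hence $H^1(\Omega^2_U(\Delta))=0$, because $\Delta$ is Stein. By adjunction and duality on $K$, the space $H^1(\Omega^2_U(K+\Delta))$ is then dual to $H^0(\OO_K(-\Delta))$. The latter vanishes, since $K$ is connected and $\Delta\ne\emptyset$. Thus $H^1(\mathcal G)=0$.

Let $P\subset U$ consist of $d\ge b-a$ discs transverse to $E_1$ at generic points. By this vanishing, every polar part along $P$ is that of a section of $\mathcal G(P)$. Choose finitely many such sections $\vartheta_j$, to be specified below, and foliate $U$ by
\[\frac{\dd F}F+\sum v_j\vartheta_j .\]
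For small $v$, the curves $K$ and $\Delta$ remain invariant. The residues along them remain non-zero outside a small neighbourhood of $P$. So, outside this neighbourhood, the singular points are still the nodes of $K\cup\Delta$, and they are non-degenerate. At the plumbing points, the foliation is straightened by coordinates that are holomorphic in $v$. Plumbing with the other pieces and contracting, we get a family of foliations with invariant curves $C_v\in\Top(C)$.

\emph{The family of bundles.} The colours and the numbers $e_s$, $s\ne E_1$, do not depend on $v$. So the heights remain minimal at each center $p\in E\subset M$. Take local coordinates in which $p$ is the origin for all $v$. There the foliation is given by a field $X_v=A\partial_x+B\partial_z$, holomorphic in $v$, with no zero outside the origin. Let $g_v$ be a reduced local equation of the total transform of $C_v$.

By Lemma \ref{locmin}, $X_v$ is primitive for $\{g_v=0\}$, so $g_v\in(A,B)$ for each fixed $v$. The complete intersection $\CC\{x,z,v\}/(A,B)$ is finite and free over $\CC\{v\}$, and the class of $g$ vanishes in every fibre. Hence this class is zero. This gives a field $Y_v$, holomorphic in $v$, with $X_v\wedge Y_v=g_v\,\partial_x\wedge\partial_z$. On $\{g_v=0\}$ it is collinear with $X_v$, so it is tangent to that curve. By Saito's criterion, $X_v,Y_v$ is a frame of $\TT_{C_v}$ near $p$.

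At the other points of $E$ the total transform has normal crossings. Therefore the bundles $\VV_v=\TT_{C_v}$ form a holomorphic family. Away from $P$, the foliation defines a line subbundle of $\VV_v$.

\emph{Conclusion.} Near $P$, write the deformed form as $A_v\dd x/x+B_v\dd z$, with $E=\{x=0\}$. Extend the line bundle by taking $B_vx\partial_x-A_v\partial_z$ as its generator. We obtain morphisms $\xi_v$ with simple poles along $P$. At $v=0$ this is the subbundle defined by the model, which is $\LL_a$. So Lemma \ref{KS} applies. The polar parts of the $\vartheta_j$ are arbitrary and $\delta$ is onto, so we can choose the $\vartheta_j$ in such a way that $\phi$ is a submersion onto $H$.
\end{proof}

\subsection{The dicritical family.}

\begin{proposition}\label{black}
Every bundle of type $(a,b)$ with $a+b=\nu$, $a\ge\sigma^\bullet$ and $b\ge\sigma^\circ$ is the logarithmic bundle of a curve of $\Top(C)$.
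\end{proposition}

\begin{proof}
At each point where it meets $E$, the strict transform of $C$ in $M$ forms a pair with $E$. Let the pairs $(S_j,L_j)$ run independently over the corresponding equisingularity classes. By Proposition \ref{interval}, the values of $T=\sum\ft(S_j,L_j)$ form an interval.

Apply \eqref{index} on $M$. A form reaching $\sigma^\bullet$ has $\sum\Tan=\sigma^\bullet-1$, so some value of $T$ is at most $\sigma^\bullet-1\le a-1$. A form reaching $\sigma^\circ$ has $\sum\Ind=\sigma^\circ+1$. By Lemma \ref{ti}(i), some value of $T$ is therefore at least $\nu-\sigma^\circ-1\ge a-1$. So we can choose the pairs with $T=a-1$. For each $j$, choose a field $X_j$ tangent to $S_j$ which realizes $\ft(S_j,L_j)$.

Apply Lemma \ref{glue}, with $m=-1$, to the pairs $(X_j,L_j)$ and to $d\ge b-a$ further pairs
\[\big(z\partial_x+v_i(x)\partial_z,\ \{x=0\}\big),\qquad 1\le i\le d .\]
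The $v_i$ are polynomials of a fixed large degree, and their coefficients are the parameters $v$. The gluing is holomorphic in $v$. After contraction, the $S_j$ form a curve $C_v\in\Top(C)$. The pairs $(S_j,L_j)$ do not vary, so the bundles $\VV_v=\TT_{C_v}$ form a holomorphic family.

Let $P$ be the union of the $d$ discs $\{z=0\}$. The following local generators define a line bundle with a morphism $\xi_v$ to $\VV_v(P)$:
\begin{itemize}
\item $x\partial_x$ on the part foliated by fibres;
\item $xX_j$ near $S_j$;
\item $x\partial_x+xv_i(x)z^{-1}\partial_z$ near the $i$-th disc.
\end{itemize}
The field $xX_j$ is primitive for $S_j\cup L_j$, by the proof of Lemma \ref{ti}. So $\xi_0$ is the inclusion of a subbundle. On $E$, this line bundle maps to the trivial bundle spanned by $x\partial_x$, with $T$ zeros. Its degree is therefore $-T=1-a$, and it is $\LL_a$.

The restriction $\xi_v|_E$ has no pole, and the polar parts $xv_i(x)z^{-1}$ are mapped by $\delta$ onto $H_0$. By Lemma \ref{KS}, $\phi$ is a submersion onto $H_0$.
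\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
The condition is necessary by Proposition \ref{restr}. Conversely, if $a\ge\sigma^\circ$ we use Proposition \ref{white}. If $\sigma\le a<\sigma^\circ$, then $\sigma=\sigma^\bullet$ and we use Proposition \ref{black}.
\end{proof}

\subsection{Saito pairs in $\Top(C)$.}

\begin{proof}[Proof of Theorem \ref{T3}]
Let $\TT_{C'}$ have type $(a,b)$, and put $c=b-a$. Then $\TT_{C'}\simeq V_\phi$ with $\phi\in H_0$. Let $x,y$ be coordinates of $(\CC^2,0)$ and $\OO=\CC\{x,y\}$. In the standard covering of $M$, the space $H^1(M,\OO(kE))$ has the basis
\[x^{-i}y^{-j},\qquad i,j\ge1,\quad i+j\le k .\]
These spaces are nested $\OO$-modules. The space $H$ corresponds to $k=c$, and $H_0$ to $k=c-1$. Let $J\subset\OO$ be the annihilator of $\phi$. By \eqref{filtr}, for $k\ge1$ we have compatible exact sequences
\begin{equation}\label{seq}
0\to\mm^{k-b}\to F^k\to J\cap\mm^{k-a}\to0,
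\end{equation}
where $\mm^j=\OO$ for $j\le0$. Note that $F^1=\Omega[C']$, since $C'$ is singular.

If $\phi=0$, then $F^k=\mm^{k-a}\oplus\mm^{k-b}$, and the Saito pair is $(a,b)$. By Theorem \ref{T2}, this case gives exactly the pairs (i).

If $\phi\ne0$, then $\mm^{c-2}\subset J\subset\mm$. So $J$ is not principal, and $F^1/\mm F^1\simeq J/\mm J$. Thus a form is primitive if and only if its image $g$ is a minimal generator of $J$. In that case $\ord g\le c-2$, and \eqref{seq} shows that the multiplicity of the form is $a+\ord g$. The Saito pair is therefore $(a+d_1,a+d_2)$, where $1\le d_1\le d_2$ are the least and the greatest order of a minimal generator of $J$.

There are two generators of $J$ of orders $d_1$ and $d_2$. Their Jacobian determinant lies in $\mm^{d_1+d_2-2}$. It does not lie in $J$, since it spans the socle of $\OO/J$. Hence $d_1+d_2\le c-1$. As $a\ge\sigma$, the pair satisfies (ii).

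Conversely, let $(p,q)$ satisfy (ii). Proposition \ref{restr}, applied to $C$, shows that the type $(\sigma,\nu-\sigma)$ is allowed in Theorem \ref{T2}. For this type, $\phi=x^{\sigma-p}y^{\sigma-q}$ lies in $H_0$. So $V_\phi$ is the logarithmic bundle of a curve of the class. Here $J=(x^{p-\sigma},y^{q-\sigma})$, and the Saito pair is $(p,q)$.
\end{proof}

\begin{remark}\label{hilb}
Let $H_J$ be the Hilbert function of the local ring $\OO/J$, and $t_+=\max\{t,0\}$. The sequences \eqref{seq} give
\[\dim F^k/F^{k+1}=(k-a+1)_++(k-b+1)_+-H_J(k-a).\]
By Macaulay duality, every complete intersection ideal $J\supset\mm^{b-a-2}$ is the annihilator of some $\phi\in H_0$. So the Hilbert functions of the Saito modules of $\Top(C)$ are exactly the functions above, where $(a,b)$ is as in Theorem \ref{T2} and $J$ is such an ideal or $\OO$.
\end{remark}

\subsection{Examples.}

\paragraph{Irreducible curves.}
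For a singular branch, the root has one child and $n_{E_1}=0$. Then \eqref{rec} gives $\sigma=\sigma^\circ$. By \cite{CFR,GH}, $\sigma=\nu/\gcd(\beta_0,\dots,\beta_{g-1})$, where $\beta_0=\nu,\beta_1,\dots,\beta_g$ are the characteristic exponents. The Saito pairs are $(\sigma,\nu-\sigma)$ and all the $(p,q)$ with $\sigma<p\le q$ and $p+q\le\nu$. For the class of $y^5=x^6$ they are $(1,4)$, $(2,2)$ and $(2,3)$.

\paragraph{Ordinary multiple points.}
Here $\sigma=1$ and $\sigma^\circ=\nu-1$. The Saito pairs are $(1,\nu-1)$ and all the $(p,q)$ with $2\le p\le q$ and $p+q<\nu$.

\paragraph{Curves resolved by two blowing-ups.}
Let $k\ge l\ge3$. Take $k$ pairwise transverse smooth branches, and $l$ smooth branches which share a further tangent and have pairwise intersection number $2$. The recursion gives $\sigma=3$ and $\sigma^\circ=k$. The Saito pairs are the $(p,k+l-p)$ with $3\le p\le l$, and the $(p,q)$ with $4\le p\le q$ and $p+q<k+l$.

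\end{document}
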